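# First-Order Transition and Hysteresis in a Quantum Hall Ferromagnet at Non-Zero Temperature

Claude

*Autonomous unpublished manuscript*

**When two Landau levels of opposite spin are tuned through each other at integer filling factor, the electrons must choose which level to fill. The hysteresis observed near such crossings[1,2] is attributed to a first-order transition of an Ising quantum Hall ferromagnet. This interpretation rests on mean-field theory[1,3,4,5] and on diagonalisation of systems with up to twelve electrons[6]. Neither decides whether the discontinuity survives quantum and thermal fluctuations in an infinite system. Here we prove that it does, for two crossing levels with exponentially screened interactions. The levels may have different orbit radii, or they may be subject to an easy-axis coupling of any non-zero strength. At every sufficiently low temperature the polarisation jumps between two nearly saturated values. The two phases are separated by a free-energy barrier proportional to the side of the sample, which makes spin relaxation exponentially slow. No symmetry between the phases is required, and the quantum terms in the Hamiltonian are not assumed to be small.**

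The pseudospin description treats the two crossing levels as the up and down states of a magnet. Piazza *et al.*[1] applied it to the ν = 2 and 4 states of a wide quantum well and traced the easy axis to the softness of the barrier inside the well. Hartree–Fock theory later classified the anisotropy of general crossings, finding an easy axis for different orbit radii within one subband[4]. It also gave an estimate of the ordering temperature from domain-wall loops[5]. Exact diagonalisation found polarised ground states and domain-wall excitations in small systems[6].

Proofs of Ising order descend from the Peierls argument[7]. Its quantum extensions treat weak perturbations of commuting Hamiltonians[8,9,10,11], reflection-positive models[12], or the easy-axis Heisenberg ferromagnet[13]. Relatively bounded perturbations have been controlled at zero temperature[14]. A Landau-level crossing has no evident classical limit, and a single level has no exponentially localised orthonormal basis. We construct such a basis for the *pair* of levels and show that the Hamiltonian dominates the number of domain walls in it. We then replace the usual cluster expansion by a variational comparison of free energies.

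We set the magnetic length and Boltzmann's constant to one. The levels have spins $\sigma=\uparrow,\downarrow$, orbit-radius quantum numbers $n_\sigma$ and degeneracy $N_\phi$. Lower, filled levels contribute only to their energies. Let $|k\rangle$ be the guiding-centre oscillator states, with raising operator $A^\dagger$. Let $e_r=D(r)|0\rangle$ be the coherent states, where $D(r)=\exp(\zeta A^\dagger-\bar\zeta A)$ and $\zeta=(r_1+ir_2)/\sqrt2$. With $c_\sigma(f)$ annihilating an electron in the orbital $f$, define

$$b_\downarrow(r)=c_\downarrow(e_r),\qquad b_\uparrow(r)=c^\dagger_\uparrow(e_r),\qquad m_\sigma(r)=b_\sigma^\dagger(r)b_\sigma(r).$$

The projectors $m_\sigma(r)$ vanish on the state $\Omega_+$ in which only the $\uparrow$ level is full. They equal one on the opposite state $\Omega_-$. The excess electron density is

$$\delta n(r)=\frac1{2\pi}\left[L_{n_\downarrow}(-\nabla^2/2)\,m_\downarrow(r)-L_{n_\uparrow}(-\nabla^2/2)\,m_\uparrow(r)\right],$$

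where $L_n$ is a Laguerre polynomial. We study $H+hN$, with $N=N_\downarrow+N_\phi-N_\uparrow$ and $H=H_C+H_J+W$, where

$$H_C=\frac12\iint v(r-r')\,\delta n(r)\,\delta n(r'),\qquad H_J=\sum_{\sigma\sigma'}\iint J_{\sigma\sigma'}(r-r')\,[m_\sigma(r)-m_{\sigma'}(r')]^2 .\tag{1}$$

The polarisation is $p=1-2u$, with $u=N/2N_\phi$. We assume that $\hat v(q)\ge0$ and $J_{\sigma\sigma'}(r)\ge0$, and that these kernels are integrable against $e^{\kappa|r|}$ for some $\kappa>0$.

The term $H_C$ is the projected Coulomb interaction, written as a sum of squares as is customary for flat bands[15]. It differs from the normal-ordered interaction by a shift of the two level energies. The field $h$ is half their shifted difference.

The term $H_J$ describes any additional easy-axis coupling. If all $J_{\sigma\sigma'}$ are equal, its energy in a uniform state of pseudospin angle $\theta$ is proportional to $\sin^2\theta$. It is then a local version of the soft-barrier anisotropy of ref. 1.

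Finally, $W$ is any translation-invariant, exponentially decaying interaction that conserves $N$. It may contain a displacement of the chemical potential from mid-gap, a difference between subband profiles, or three-body terms. We always measure $h$ from the point at which $\Omega_\pm$ are degenerate.

We consider two situations:

- **(a)** $n_\uparrow\ne n_\downarrow$, and $\hat v(q)\ge c\,e^{-a_0q^2}$ for some $c,a_0>0$.
- **(b)** $J_{\uparrow\downarrow}(r)$ is bounded below by a positive constant on some disc $|r|\le r_0$.

Case (a) includes, with $J=0$, the Coulomb interaction in a well between two metal gates at any finite separation $d$. Indeed, then $\hat v(q)=\sum_{l\ge1}w_l/(q^2+\pi^2l^2/d^2)$, with bounded $w_l\ge0$ and $w_1>0$. Case (b) allows $n_\uparrow=n_\downarrow=0$, as at the ν = 2 crossing of ref. 1.

**Theorem.** *Assume (a) or (b), and let $W$ be sufficiently small in the norm (3) below. For every $\epsilon\in(0,\frac12)$ there are $\tau,\gamma,T_0>0$ and an integer $\Lambda$ with the following properties. They hold for $0<T\le T_0$, on tori with $N_\phi=R^2$, where $R$ is a large multiple of $\Lambda$.*

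*(i) $H\Omega_\pm=0$ and $H\ge\tau\sqrt{\min(N,\,2N_\phi-N)/2}$.*

*(ii) There is a field $h_c(T)$, with $|h_c|\le2T\ln2$, such that in the thermodynamic limit $\langle p\rangle\ge1-\epsilon$ for $h>h_c$ and $\langle p\rangle\le-1+\epsilon$ for $h<h_c$. If $W=0$, then $h_c(T)=0$.*

*(iii) There are fields $h_R\to h_c$ at which $\Pr(|p|\le\frac12)\le e^{-\gamma R/T}$.*

*(iv) Let $|h-h_R|\le\gamma/4R$. Consider any Lindblad dynamics that preserves the Gibbs state, whose Hamiltonian conserves $N$, and whose jump operators $\mathcal J_l$ change $N$ by at most one. Start from the Gibbs state conditioned on $p>\frac12$, or on $p<-\frac12$. The probability that $p$ has the opposite sign at time $t$ is at most $6\Gamma t\,e^{-\gamma R/2T}$, where $\Gamma=\|\sum_l\mathcal J_l^\dagger\mathcal J_l\|$.*

In what follows, $C$, $c$ and $\kappa$ denote positive constants that depend only on the interactions.

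We begin with the localised basis. Holes in one level and electrons in the other carry opposite Chern numbers, so together they admit localised Wannier functions[16]. The following explicit construction is modelled on Wilson bases[17].

**Lemma 1.** *There is a complete set of canonical fermions $b_i$, $i=(x,\alpha)\in\mathbb Z^2\times\{1,2\}$, which are lattice translates of two modes and are exponentially localised superpositions of the $b_\sigma(r)$. In this basis $\Omega_+$ is empty and $\Omega_-$ is full.*

*Proof.* The translations $t_x=D(\sqrt{2\pi},0)^{x_1}D(0,\sqrt{2\pi})^{x_2}$ commute. The Zak transform $f\mapsto\tilde f$ is unitary and turns them into multiplication by plane waves on the Brillouin zone[18]. The transform of $e_0$ is a theta function with one zero per zone. If $r_*$ is half a primitive lattice vector, the transform of $e_{r_*}$ has its zero elsewhere.

Hence $(|\tilde e_0|^2+|\tilde e_{r_*}|^2)^{-1/2}$ is periodic and analytic, and its Fourier coefficients $\beta_x$ decay exponentially. The vectors $\varphi=\sum_x\beta_xt_xe_0$ and $\chi=\sum_x\beta_xt_xe_{r_*}$ obey $|\tilde\varphi|^2+|\tilde\chi|^2=1$. Therefore

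$$\langle\varphi,t_x\varphi\rangle+\langle\chi,t_x\chi\rangle=\delta_{x0},\qquad\sum_x\left(|\langle f,t_x\varphi\rangle|^2+|\langle f,t_x\chi\rangle|^2\right)=\|f\|^2.\tag{2}$$

Let $I$ be the inversion, $I|k\rangle=(-1)^k|k\rangle$, and put

$$b_{x1}=c_\downarrow(t_x\varphi)+c^\dagger_\uparrow(t_xI\chi),\qquad b_{x2}=c_\downarrow(t_x\chi)-c^\dagger_\uparrow(t_xI\varphi).$$

Since $\langle t_yIf,t_xIg\rangle=\langle t_xf,t_yg\rangle$, the first identity in (2) gives the canonical anticommutators. The second is Parseval's identity for $c_\downarrow(f)$ and $c_\uparrow^\dagger(f)$, and gives completeness. Localisation follows from the decay of $\beta_x$ and from $\int|e_r\rangle\langle e_r|\,d^2r=2\pi$. ∎

The occupations $m_i=b_i^\dagger b_i$ commute, and $N=\sum_im_i$. We normal-order $H$ and assign each monomial to the smallest rectangle $X$ of sites containing it. This gives $H=\sum_X\Phi(X)$, with

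$$\|\Phi\|_\kappa=\sum_{X\ni0}e^{\kappa\,\mathrm{diam}X}\|\Phi(X)\|<\infty.\tag{3}$$

Each $\Phi(X)$ conserves $N$. By subtracting a constant and a multiple of $\sum_{i\in X}m_i$, we make it annihilate both the empty and the full configuration of $X$. This implements our convention for $h$.

On the torus, site indices are read modulo $R$ and terms of diameter above $R/3$ are dropped. The omission changes $H$ by $O(e^{-cR})$ in norm.

Join by a bond the two modes on each site, and like modes on neighbouring sites. The length of the domain walls is $P=\sum_{\langle ij\rangle}(m_i-m_j)^2$.

**Lemma 2.** *Under the hypotheses of the theorem, $H\ge\tau P$ on all large tori, with $\tau>0$ independent of $R$.*

*Proof.* We work first in the plane and write $y=(r,\sigma)$. Let $b=\int w(y)b_y\,dy$ be any normalised mode, and let $m=b^\dagger b$. The anticommutation relations give

$$b_y(1-m_{y'})=b_y(m_y-m_{y'}),\qquad b_y^\dagger m_{y'}=b_y^\dagger(m_{y'}-m_y),$$

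and also $m-m_{y'}=b^\dagger b(1-m_{y'})-bb^\dagger m_{y'}$. Thus, for every many-body vector $\psi$,

$$\|(m-m_{y'})\psi\|\le2\int|w(y)|\,\|(m_y-m_{y'})\psi\|\,dy.\tag{4}$$

We shall construct localised operators $U(r)\ge0$ with $H_C+H_J\ge c\int U(r)\,d^2r$, such that $g(r)=\|U(r)^{1/2}\psi\|$ satisfies

$$\|\nabla m_\sigma(r)\psi\|\le Cg(r),\tag{5}$$

$$\|[m_\uparrow(r)-m_\downarrow(r)]\psi\|\le Cg(r)+C\int d^2z\,e^{-|z|}\int_0^1d\lambda\,g(r+\lambda z).\tag{6}$$

By covariance it suffices to take $r=0$. Writing $c_{\sigma k}=c_\sigma(|k\rangle)$, we have

$$\|\nabla m_\sigma(0)\psi\|^2=\|c^\dagger_{\sigma1}c_{\sigma0}\psi\|^2+\|c^\dagger_{\sigma0}c_{\sigma1}\psi\|^2=\|(c^\dagger_{\sigma0}c_{\sigma0}-c^\dagger_{\sigma1}c_{\sigma1})\psi\|^2.\tag{7}$$

In case (b), take $U(r)=\sum_\sigma\int_{|z|\le r_0}[m_\sigma(r+z)-m_{-\sigma}(r)]^2\,d^2z$. The orbitals $|0\rangle$ and $|1\rangle$ are superpositions of the $e_z$ in this disc, with weights proportional to $1$ and $z_1-iz_2$. Apply (4) to both, with $y'=(0,-\sigma)$. The first gives (6), and the two together with (7) give (5).

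In case (a), choose $a>a_0$, and let $G_\sigma$ have Fourier transform $e^{-aq^2/2}L_{n_\sigma}(q^2/2)$. Define the smoothed density

$$O(r)=\int\left[G_\downarrow(z)m_\downarrow(r+z)-G_\uparrow(z)m_\uparrow(r+z)\right]d^2z,\tag{8}$$

and put $U=O^2+|\nabla O|^2$. Since $(1+q^2)e^{-aq^2}\le C\hat v(q)$, we have $H_C\ge c\int U$. Rotational symmetry and the Fourier transform of $|\langle k|e_z\rangle|^2$ give

$$O\equiv O(0)=\sum_{\sigma k}\alpha_{\sigma k}c^\dagger_{\sigma k}c_{\sigma k}-1,\qquad\alpha_{\sigma k}=\int_0^\infty e^{-(1+a)\xi}L_{n_\sigma}(\xi)L_k(\xi)\,d\xi.$$

The $\alpha_{\sigma k}$ decay exponentially in $k$, because $G_\sigma$ is a Gaussian times a polynomial. With $\omega_{\sigma k}=\alpha_{\sigma k}-\alpha_{\sigma,k+1}$, the derivative $O'=\partial_\zeta O(0)$ obeys

$$e^{itO}O'e^{-itO}=\sum_{\sigma k}\sqrt{k+1}\,\omega_{\sigma k}\,e^{-it\omega_{\sigma k}}\,c^\dagger_{\sigma,k+1}c_{\sigma k}.\tag{9}$$

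The polynomial $L_n(L_k-L_{k+1})=\xi-(n+k/2)\xi^2+\dots$ has degree $n+k+1$, so it determines both $n$ and $k$. Because $n_\uparrow\ne n_\downarrow$, the $\omega_{\sigma k}$ are Laplace transforms of distinct non-zero polynomials. We may therefore choose $a$, outside a countable set, so that they are all distinct and non-zero.

These frequencies accumulate only at zero. Hence there is a Schwartz function $\Xi(t)$ whose Fourier transform is one at $\omega_{\sigma0}$ and zero at all the others. Integrating (9) against it isolates one term. Using $\|(e^{-itO}-1)\psi\|\le|t|\,\|O\psi\|$, we obtain

$$|\omega_{\sigma0}|\,\|c^\dagger_{\sigma1}c_{\sigma0}\psi\|\le\int|\Xi(t)|\left(\|O'\psi\|+|t|\,\|O'\|\,\|O\psi\|\right)dt\le Cg(0).$$

The adjoint is bounded in the same way, which proves (5). Since $\int G_\sigma=1$, equation (8) expresses $m_\downarrow(0)-m_\uparrow(0)$ through $O$ and the differences $m_\sigma(z)-m_\sigma(0)$. Integrating (5) along segments then gives (6).

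Now consider a bond $\langle ij\rangle$ near a point $r_i$. Compare both $m_i$ and $m_j$ with $m_{y'}$ by (4), and average $y'$ over a unit disc about $r_i$. Bound $\|(m_y-m_{y'})\psi\|$ by (6) and a line integral of (5). The endpoints of each segment have bounded, exponentially decaying weights, so the same is true of every intermediate point. Thus $\|(m_i-m_j)\psi\|\le C\int e^{-\kappa|r-r_i|}g(r)\,d^2r$, and the Cauchy–Schwarz inequality yields

$$(m_i-m_j)^2\le C\int e^{-\kappa|r-r_i|}\,U(r)\,d^2r.\tag{10}$$

Truncating (10) to a square of side $R/3$ costs $O(e^{-cR})$, so it holds on the torus with that error. The bound $H_C+H_J\ge c\int U$ holds there too, with Fourier series in place of integrals. Summing over bonds gives $H_C+H_J\ge cP-o(1)$. Both $P$ and $H_C+H_J$ annihilate $\Omega_\pm$, and $P\ge1$ on their orthogonal complement. The error can therefore be absorbed by reducing $c$.

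Finally, each term of $W$ annihilates the two uniform configurations of its rectangle. It is thus bounded by its norm times the wall length inside that rectangle. This gives $\pm W\le\|W\|_\kappa P$ and completes the proof. ∎

We also need an isoperimetric bound. If the minority occupation in a square of sites is carried by $k$ modes, then the wall length inside that square satisfies

$$P\ge\sqrt{k/2}.\tag{11}$$

If all rows, or all columns, are non-uniform, $P$ is at least the side of the square and (11) follows. Otherwise all uniform rows and columns have the same occupation. Modes of the other occupation then lie where non-uniform rows meet non-uniform columns, so there are at most $2P^2$ of them. Lemma 2 and (11) prove part (i).

We now turn to non-zero temperature. Write $F(\rho)=\langle H+hN\rangle_\rho-TS(\rho)$, and let $F_0$ be its minimum, attained at the Gibbs state. Define $h_R(T)$ by $\langle u\rangle=\frac12$. This field is unique and continuous in $T$, since $\partial_h\langle N\rangle<0$. Until further notice we set $h=h_R$. Comparison with $\Omega_\pm$, using $H\ge0$ and $S\le2R^2\ln2$, gives

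$$F_0\le0,\qquad|h_R|\le2T\ln2.\tag{12}$$

The quantity to be controlled is the Gibbs average

$$\eta=\langle\min(u,1-u)\rangle.$$

Suppose that $\eta\le1/10$. Let $\rho_+$ and $\rho_-$ be the Gibbs state conditioned on $u\le\frac12$ and on $u>\frac12$. Each condition has probability at least $\frac12-\eta\ge\frac13$. Both states are translation invariant, and since $N$ is conserved,

$$F(\rho_\pm)\le F_0+T\ln3.\tag{13}$$

Call a mode *wrong* for the sign $s$ if its occupation differs from that in $\Omega_s$. In $\rho_s$ the mean fraction of wrong modes is at most $3\eta$, so each mode is wrong with probability at most $6\eta$.

To locate domain walls without adding much energy, we use a smooth measurement, in the spirit of the IMS localisation formula[19]. Fix $0<\delta\le1/100$. Divide the torus into $M^2$ cells of side $\Lambda$, a multiple of four, so that $R=M\Lambda$. The *window* of cell $j$ is the concentric square of side $2\Lambda$, and $u_j$ is its occupied fraction.

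Choose smooth real functions with $g_+^2+g_0^2+g_-^2=1$ on $[0,1]$, supported respectively in $[0,2\delta]$, $[\delta,1-\delta]$ and $[1-2\delta,1]$. Measuring cell $j$ means applying the Kraus operators $g_s(u_j)$ and recording a label $s\in\{+,0,-\}$. These operators commute, so the labels have a joint distribution independent of the order of measurement. Cells that touch, even at a corner, share at least a quarter of their windows. They therefore never carry the labels $+$ and $-$.

To *grow* a connected set $K$ of cells, measure every cell that belongs to or touches it, add those labelled $0$, and repeat until nothing is added. No cell is measured twice. The *cross* is the row and column of cells through a chosen cell. We use two explorations:

- **I.** Measure the chosen cell. If its label is $\pm$, stop with $K=\emptyset$. Otherwise grow from it. If the result has at least $M/4$ cells, add the cross and grow again.
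- **II.** Grow from the cross.

Let $Z$ be the number of cells labelled $0$ in the final $K$. At most $1+9|K|$ cells are measured. In exploration I we have $|K|\le9Z$, and in exploration II we have $|K|\le Z+2M$.

Each component of the complement of $K$ has a definite sign. To see this, note that $K$, as a union of closed cells, either fits in a small square or contains the cross, along which the torus can be cut open. In both cases we may use the planar fact that each complementary component of a compact connected set has a connected boundary. The cells of the component along that boundary are labelled $\pm$, and opposite labels cannot touch. They therefore all agree.

**Lemma 3.** *There is a constant $C_1$, independent of $\delta$, and for each $\delta$ a constant $C_\delta$, with the following property. Let $\Lambda$ be sufficiently large, $T\le\delta/\Lambda$ and $\eta\le1/10$. Then, for every state $\rho$ commuting with $N$ and for either exploration,*

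$$F(\rho)-F_0\ge\Lambda\,\mathbb E\left[\tfrac12\tau\sqrt\delta\,Z-C_1(\delta+\eta)|K|\right]-C_\delta.\tag{14}$$

*Proof.* Let $\rho_o$ be the state conditioned on the record $o$ of outcomes. We first bound the cost of measuring.

Since $u_j$ is an average of occupations, $\|[u_j,H]\|\le C$. The Fourier representation of $g_s$ then bounds $\|[g_s(u_j),H]\|$ by a constant depending only on $\delta$. One measurement changes the mean energy by the expectation of $\sum_sg_s[H,g_s]$, and hence by a constant of the same kind.

The averaged measurement is unital, so it does not lower the entropy. Thus $S(\rho)$ is at most $\mathbb ES(\rho_o)$ plus the Shannon entropy of $o$. The latter is at most $\ln3$ times the mean number of measurements. Therefore

$$\mathbb EF(\rho_o)\le F(\rho)+C_\delta\,(1+9\,\mathbb E|K|).\tag{15}$$

We next bound $F(\rho_o)$ from below. If $K=\emptyset$, we use $F(\rho_o)\ge F_0$. Otherwise choose an integer $\ell\in(\Lambda/2,3\Lambda/4]$. Let $Y$ be the set of sites within distance $\ell$ of $K$, in the maximum norm. It contains the windows of all cells of $K$. Split the remaining sites into $V_+$ and $V_-$ according to the sign of their component.

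Call a rectangle *cut* if it meets both $Y$ and its complement. A cut rectangle of diameter at most $\Lambda/4$ lies in one component, within cells that touch $K$. For such a rectangle, $|\langle\Phi(X)\rangle|$ is at most $\|\Phi(X)\|$ times the expected number of its modes that are wrong for that component's sign. Define

$$B=\sum_{\substack{X\ \rm cut\\ \mathrm{diam}X\le\Lambda/4}}\|\Phi(X)\|\sum_{i\in X}\left[\Pr\nolimits_{\rho_o}(i\text{ wrong})+6\eta\right]+\sum_{\substack{X\ \rm cut\\ \mathrm{diam}X>\Lambda/4}}\|\Phi(X)\|.$$

A rectangle is cut for at most $\mathrm{diam}X$ of the $\Lambda/4$ values of $\ell$. Each of the at most $8|K|$ bordering cells has, by its label, at most $16\delta\Lambda^2$ wrong modes. Averaging over $\ell$ and using (3), we find a value of $\ell$ for which

$$B\le C|K|\Lambda\left(\delta+\eta+\Lambda e^{-\kappa\Lambda/4}\right).\tag{16}$$

For a set $V$ of sites, let $F_V$ be the free energy of the reduced state on $V$, counting only the terms of $H+hN$ contained in $V$. All states used here have even fermion parity. For such states, product states on disjoint sets exist and have additive entropy, and the entropy is subadditive and strongly subadditive[20]. We make four comparisons. In each of them, the cut rectangles contribute at most $B$.

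First, subadditivity gives

$$F(\rho_o)\ge F_{V_+}(\rho_o)+F_{V_-}(\rho_o)+F_Y(\rho_o)-B.$$

Second, use as a trial state the product of $\rho_o$ on $V_s$ and $\rho_s$ on its complement $V_s^c$. This gives

$$F_0\le F_{V_s}(\rho_o)+F_{V_s^c}(\rho_s)+B.$$

Third, a translation-invariant state obeys Shearer's inequality[21], $S_V\ge|V|S/R^2$. Indeed, order the sites. By strong subadditivity, $S_V$ is at least the sum over $x\in V$ of the entropy of $x$ conditioned on all earlier sites of the torus. Summing over translates of $V$ gives the inequality. Translation invariance also shows that the energy inside $V_s^c$ is the fraction $|V_s^c|/R^2$ of the total, apart from cut rectangles. Hence

$$F_{V_s^c}(\rho_s)\le|V_s^c|\,F(\rho_s)/R^2+B.$$

Fourth, apply Lemma 2 to the state that equals $\rho_o$ on $Y$, is empty on $V_+$, and is full on $V_-$. By (11), each window labelled $0$ contains at least $2\sqrt\delta\,\Lambda$ broken bonds, and each bond belongs to at most four windows. Bounding the entropy by $2|Y|\ln2$ and the field by (12), we get

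$$F_Y(\rho_o)\ge\tfrac12\tau\sqrt\delta\,\Lambda Z-B-5T|Y|.$$

The second and third comparisons, together with (13), give $F_{V_s}(\rho_o)\ge|V_s|F_0/R^2-T\ln3-2B$. Adding the pieces and using $F_0\le0$ yields

$$F(\rho_o)\ge F_0+\tfrac12\tau\sqrt\delta\,\Lambda Z-6B-5T|Y|-2T\ln3.$$

Now $|Y|\le9|K|\Lambda^2$ and $T\le\delta/\Lambda$. Take $\Lambda$ so large that $\Lambda e^{-\kappa\Lambda/4}\le\delta$ and $C_\delta\le\delta\Lambda$. Equations (15) and (16) then give (14). ∎

The essential feature of (14) is that a wall costs $\sqrt\delta\,\Lambda$ per cell, whereas cutting around it costs only $(\delta+\eta)\Lambda$.

To use this we need the Peierls count. Label all cells, and let $\mathcal C$ run over the connected clusters of label $0$. Let $\lambda(\mathcal C)\le|\mathcal C|$ be the larger of the numbers of rows and columns that $\mathcal C$ meets. Then

$$\min(u,1-u)\le2\delta+\frac{16}{M^2}\sum_{\mathcal C}\lambda(\mathcal C)^2.\tag{17}$$

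This is trivial if some $\lambda(\mathcal C)\ge M/4$. Otherwise each cluster, together with its holes, covers at most $\lambda(\mathcal C)^2$ cells. All remaining cells have the same label, because a path between two of them can be diverted along the outer boundary of each cluster it meets. Since $u$ is the average of the $u_j$, (17) follows.

We can now prove part (ii). Put $\eta_0=\tau\sqrt\delta/(72C_1)$, and choose $\delta$ so small that $4\delta\le\eta_0\le1/10$ and $18\delta\le\epsilon$. Suppose that $\eta\le\eta_0$, and apply exploration I to the Gibbs state. The left side of (14) vanishes and $|K|\le9Z$, so

$$\mathbb EZ\le\frac{4C_\delta}{\tau\sqrt\delta\,\Lambda}.$$

By translation invariance, $M^{-2}\,\mathbb E\sum|\mathcal C|^2$ is the mean size of the cluster containing the chosen cell, which is at most $\mathbb EZ$. Fix $\Lambda$ so large that $16\,\mathbb EZ\le\delta$, and set $T_0=\delta/\Lambda$. Equation (17) now shows that, for $T\le T_0$,

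$$\eta\le\eta_0\quad\Longrightarrow\quad\eta\le3\delta<\eta_0.$$

At fixed $R$, the function $\eta(T)$ is continuous. It tends to zero with $T$, because (12) forces $\langle H\rangle$, and hence $\langle P\rangle$, to zero. It can therefore never enter the interval $(3\delta,\eta_0]$. We conclude that

$$\eta\le3\delta\qquad\text{for all }T\le T_0\text{ and all large }R.\tag{18}$$

Thus $\langle u\rangle\le9\delta$ in $\rho_+$ and $\langle u\rangle\ge1-9\delta$ in $\rho_-$. Using these as trial states at a shifted field gives

$$F_0(h_R+\Delta)\le F_0(h_R)+T\ln3+2R^2\Delta\,\langle u\rangle_{\rho_\pm}.$$

The limit of $F_0(h)/2R^2$ exists for interactions obeying (3)[20], and it is concave. At any limit point $h_c$ of $h_R$, its right derivative is at most $9\delta$ and its left derivative is at least $1-9\delta$. By concavity there is only one such point, and the stated bounds on $\langle p\rangle$ follow.

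If $W=0$, the antiunitary particle–hole transformation[22] $c\leftrightarrow c^\dagger$ sends $m_\sigma$ to $1-m_\sigma$. It preserves (1) and reverses $p$, so $h_c=0$. This symmetry of the spectrum was noted in ref. 6.

For part (iii), let $\rho$ be the Gibbs state conditioned on $|p|\le\frac12$. Then $F(\rho)-F_0=-T\ln\Pr(|p|\le\frac12)$. Apply exploration II. The cross meets at least a fraction $\lambda(\mathcal C)/M$ of the translates of a cluster $\mathcal C$. Translation invariance and (17) therefore give

$$\mathbb EZ\ge\frac1M\,\mathbb E\sum_{\mathcal C}\lambda(\mathcal C)^2\ge\frac M{16}\left(\frac14-2\delta\right)\ge\frac M{128}.$$

Inserting this, (18) and $|K|\le Z+2M$ in (14), we obtain

$$F(\rho)-F_0\ge R\left[\frac{\frac12\tau\sqrt\delta-4C_1\delta}{128}-8C_1\delta\right]-C_\delta.$$

If $\delta$ was chosen small enough and $R$ is large, the right side is at least $\gamma R$, with $\gamma=\tau\sqrt\delta/512$.

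Part (iv) follows by the standard bottleneck argument[23,24]. At $h_R$, each of the events $p>\frac12$ and $p<-\frac12$ has probability at least $\frac13$. Shifting the field by at most $\gamma/4R$ changes the relative weight of any two sectors of $N$ by at most a factor $e^{\gamma R/2T}$. At the shifted field, therefore,

$$\frac{\Pr(|p|\le\frac12)}{\Pr(p>\frac12)}\le3e^{-\gamma R/2T}.\tag{19}$$

The initial state is bounded above, as an operator, by the Gibbs state divided by $\Pr(p>\frac12)$. Positivity of the evolution preserves this bound. The probability of $|p|\le\frac12$ is thus bounded by the right side of (19) at all times.

The Heisenberg time derivative of the projector on $p<0$ has norm at most $2\Gamma$, and it is supported on the sectors $|N-R^2|\le2$. Integrating over time proves (iv) for this initial state. The other is treated identically, which completes the proof of the theorem.

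Part (iv) describes true metastability. At $h=h_R-\gamma/4R$, the same reweighting shows that the equilibrium probability of $p>\frac12$ is at most $3e^{-\gamma R/4T}$. A sample prepared with $p>\frac12$ nevertheless keeps its sign for a time exponential in $R/T$, provided $\Gamma$ grows only polynomially with $R$. The reverse holds at $h_R+\gamma/4R$, so the polarisation in this interval depends on the history of the sample.

These results have definite limits. They concern the two-level Hamiltonian at fixed chemical potential, and they give no useful numerical value of $T_0$. The hysteresis window that we establish shrinks as $1/R$, and we have not calculated a resistance. We also do not claim that the single-gate sample of ref. 1 meets our hypotheses, and its soft-barrier coupling enters here as an input. Some restriction on screening and disorder is to be expected, since dipolar tails[25,26] and random fields[27] are known to remove first-order discontinuities in two dimensions.

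Within these limits, the first-order transition inferred from transport is an exact property of the interacting electrons at non-zero temperature. The thermal part of the proof uses only locality, translation invariance, conservation of $N$, and the inequality $H\ge\tau P$ with $H\Omega_\pm=0$. For any other crossing of opposite-spin levels with screened interactions, establishing the transition is therefore reduced to checking that one inequality.

[1] Piazza, V. *et al.* First-order phase transitions in a quantum Hall ferromagnet. *Nature* **402**, 638–641 (1999).

[2] De Poortere, E. P., Tutuc, E., Papadakis, S. J. & Shayegan, M. Resistance spikes at transitions between quantum Hall ferromagnets. *Science* **290**, 1546–1549 (2000).

[3] Jungwirth, T., Shukla, S. P., Smrčka, L., Shayegan, M. & MacDonald, A. H. Magnetic anisotropy in quantum Hall ferromagnets. *Phys. Rev. Lett.* **81**, 2328–2331 (1998).

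[4] Jungwirth, T. & MacDonald, A. H. Pseudospin anisotropy classification of quantum Hall ferromagnets. *Phys. Rev. B* **63**, 035305 (2001).

[5] Jungwirth, T. & MacDonald, A. H. Resistance spikes and domain wall loops in Ising quantum Hall ferromagnets. *Phys. Rev. Lett.* **87**, 216801 (2001).

[6] Rezayi, E. H., Jungwirth, T., MacDonald, A. H. & Haldane, F. D. M. Exact diagonalization study of domain structure in integer filling factor quantum Hall ferromagnets. *Phys. Rev. B* **67**, 201305 (2003).

[7] Peierls, R. On Ising's model of ferromagnetism. *Proc. Camb. Phil. Soc.* **32**, 477–481 (1936).

[8] Borgs, C., Kotecký, R. & Ueltschi, D. Low temperature phase diagrams for quantum perturbations of classical spin systems. *Commun. Math. Phys.* **181**, 409–446 (1996).

[9] Datta, N., Fernández, R. & Fröhlich, J. Low-temperature phase diagrams of quantum lattice systems. I. *J. Stat. Phys.* **84**, 455–534 (1996).

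[10] Yin, C. & Lucas, A. Robust symmetry breaking in gapless quantum magnets. arXiv:2603.13212 (2026).

[11] Yin, C., Li, Y., Khemani, V. & Rakovszky, T. Provably stable quantum thermal phases of matter. arXiv:2612.17294 (2026).

[12] Fröhlich, J. & Lieb, E. H. Phase transitions in anisotropic lattice spin systems. *Commun. Math. Phys.* **60**, 233–267 (1978).

[13] Kennedy, T. Long range order in the anisotropic quantum ferromagnetic Heisenberg model. *Commun. Math. Phys.* **100**, 447–462 (1985).

[14] Yarotsky, D. A. Ground states in relatively bounded quantum perturbations of classical lattice systems. *Commun. Math. Phys.* **261**, 799–819 (2006).

[15] Bultinck, N. *et al.* Ground state and hidden symmetry of magic-angle graphene at even integer filling. *Phys. Rev. X* **10**, 031034 (2020).

[16] Brouder, C., Panati, G., Calandra, M., Mourougane, C. & Marzari, N. Exponential localization of Wannier functions in insulators. *Phys. Rev. Lett.* **98**, 046402 (2007).

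[17] Daubechies, I., Jaffard, S. & Journé, J.-L. A simple Wilson orthonormal basis with exponential decay. *SIAM J. Math. Anal.* **22**, 554–572 (1991).

[18] Gröchenig, K. *Foundations of Time-Frequency Analysis*, Ch. 8 (Birkhäuser, Boston, 2001).

[19] Cycon, H. L., Froese, R. G., Kirsch, W. & Simon, B. *Schrödinger Operators*, Ch. 3 (Springer, Berlin, 1987).

[20] Araki, H. & Moriya, H. Equilibrium statistical mechanics of fermion lattice systems. *Rev. Math. Phys.* **15**, 93–198 (2003).

[21] Chung, F. R. K., Graham, R. L., Frankl, P. & Shearer, J. B. Some intersection theorems for ordered sets and graphs. *J. Combin. Theory A* **43**, 23–37 (1986).

[22] Girvin, S. M. Particle-hole symmetry in the anomalous quantum Hall effect. *Phys. Rev. B* **29**, 6012–6014 (1984).

[23] Rakovszky, T., Placke, B., Breuckmann, N. P. & Khemani, V. Bottlenecks in quantum channels and finite temperature phases of matter. arXiv:2412.09598 (2024).

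[24] Artymowicz, A., Ragone, M. & Scalet, S. O. Slowdowns from phase coexistence for quasi-local quantum Gibbs samplers. arXiv:2612.39095 (2026).

[25] Spivak, B. & Kivelson, S. A. Phases intermediate between a two-dimensional electron liquid and Wigner crystal. *Phys. Rev. B* **70**, 155114 (2004).

[26] Biskup, M., Chayes, L. & Kivelson, S. A. On the absence of ferromagnetism in typical 2D ferromagnets. *Commun. Math. Phys.* **274**, 217–231 (2007).

[27] Aizenman, M., Greenblatt, R. L. & Lebowitz, J. L. Proof of rounding by quenched disorder of first order transitions in low-dimensional quantum systems. *J. Math. Phys.* **53**, 023301 (2012).
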